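# Knots and chaos in steady compressible Euler flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady flows of a three-dimensional barotropic gas with an arbitrary smooth pressure law and positive sound speed. We prove that every finite link of closed curves and tubes is realized by vortex lines and vortex tubes of a smooth subsonic flow with chaotic stream lines, both on the cubic torus and in $\mathbb R^3$. Such results were known for incompressible fluids. The periodic flows bifurcate from multiple eigenvalues of the curl operator, are found by a variational argument, and behave at small scales like a Gaussian random field. They exist also on a generic flat torus, where every incompressible Beltrami field has straight stream lines.

## 1 Introduction and main results

An old question, going back to Kelvin [Th], is whether the vortex lines and vortex tubes of an ideal fluid in steady motion can be knotted and linked in an arbitrary way. Arnold [Ar] predicted, moreover, steady flows with chaotic stream lines. We address these questions for a *compressible* fluid, whose density $\rho$ and velocity $u$ solve
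$$
\operatorname{div}(\rho u)=0,\qquad \operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=0. \tag{1.1}
$$
The fluid fills either $\mathbb R^3$ or a flat torus
$$
\mathbb T_B:=\mathbb R^3/2\pi B\mathbb Z^3,\qquad B\in GL_3^+(\mathbb R),\qquad \mathbb T^3:=\mathbb T_{\rm Id}.
$$
We only assume that $p$ is smooth near a reference density $\bar\rho>0$ and that $p'(\bar\rho)>0$. Our aim is to answer both questions affirmatively for *every* such pressure law, see Theorem 1.1.

For incompressible fluids much is known. Enciso and Peralta-Salas constructed steady flows in $\mathbb R^3$ with vortex lines [EP1] and vortex tubes [EP2] of any link type. Enciso, Peralta-Salas and Torres de Lizaur [EPT] did the same on $\mathbb T^3$ and on the round sphere. Enciso, Peralta-Salas and Romaniega [EPR] showed that knots and horseshoes occur with positive density in Gaussian random solutions, and Berger, Florio and Peralta-Salas [BFP] found solutions with universal dynamics. These works use Beltrami fields, that is, solutions of the *linear* equation $\operatorname{curl}v=\lambda v$, and rely on superposition. For recent knotted equilibria of a different kind see [EPP].

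Far less is known about (1.1). Compressible flows with vorticity parallel to the velocity were studied by Morgulis, Yudovich and Zaslavsky [MYZ] in connection with chaotic advection. They gave examples with symmetries; see also the discussion in [EP3]. Weng and Xin [WX] proved a general existence theorem for such flows in a cylinder, with the gas entering at one end and leaving at the other. Fanelli and Feireisl [FF] carried the axisymmetric solutions of Gavrilov [Ga] over to variable density. We know of no earlier construction of solutions of (1.1) with vortex structures of arbitrary knot type.

On a torus, such solutions cannot be obtained just by perturbing those of [EPT, EPR]. Indeed, almost no eigenfield of curl is a low Mach number limit of its compressible counterparts, see Remark 2.3. We now describe the setting and state the results.

**Compressible Beltrami flows.** We choose units in which $\bar\rho=1$ and $p'(1)=1$. Let $h(\rho):=\int_1^\rho p'(r)r^{-1}dr$ be the enthalpy and set, for $s$ near $0$,
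$$
R(s):=h^{-1}(-s/2)=1-\frac s2+O(s^2),\qquad P(s):=\frac12\int_0^sR=\frac s2-\frac{s^2}8+O(s^3). \tag{1.2}
$$
We fix $s_*>0$ such that $R>0$ and $R+2sR'>0$ on $[0,s_*]$. Since $R+2sR'=R\,(1-s/p'(R))$, this is a subsonicity condition. A *compressible Beltrami flow* is a pair $(\lambda,u)$, where $\lambda>0$ and $u\not\equiv0$ is a smooth vector field with $|u|^2<s_*$, such that
$$
\operatorname{curl}u=\lambda R(|u|^2)\,u. \tag{1.3}
$$
Then $\rho:=R(|u|^2)$ and $u$ solve (1.1). Indeed $\rho u$ is a curl, and
$$
u\cdot\nabla u+\nabla h(\rho)=\operatorname{curl}u\times u+\nabla\big(\tfrac12|u|^2+h(\rho)\big)=0 .
$$
The stream lines and the vortex lines of such a flow coincide.

**Variational structure.** We denote by $\langle\cdot\rangle$ the average over the torus. Equation (1.3) is the Euler–Lagrange equation of
$$
\tfrac12\langle u\cdot\operatorname{curl}u\rangle-\lambda\langle P(|u|^2)\rangle .
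$$
The first term is half the mean helicity, and $P(|u|^2)=p(1)-p(\rho)$ is the pressure drop.

**Links and horseshoes.** A *link* $\mathcal S\subset\mathbb R^3$ is a finite disjoint union of smooth knots and of tubes, a tube being a closed tubular neighborhood of a smooth knot. A *vortex tube* is a tube whose boundary is invariant under the flow of the vorticity. We say that $u$ *contains* $\mathcal S$ in a ball if an orientation preserving diffeomorphism of $\mathbb R^3$ maps $\mathcal S$ onto a union of closed vortex lines and vortex tubes of $u$ inside that ball. On a torus we only consider embedded balls.

A *horseshoe* of $u$ is a compact hyperbolic invariant set whose return map to a cross section is conjugate to a Bernoulli shift. It forces positive topological entropy.

**Local statistics.** Let $\mathbb B_r$ be the ball of radius $r$ centered at $0$. We equip $X:=C^\infty(\mathbb R^3;\mathbb R^3)$ with the distance
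$$
d_X(w,w'):=\sum_{m\ge1}2^{-m}\min\{1,\|w-w'\|_{C^m(\overline{\mathbb B}_m)}\},
$$
and the Borel probability measures on $X$ with the Prokhorov distance $d$, which metrizes weak convergence. We set $\mathcal B:=\{v\in X:\operatorname{curl}v=v\}$.

Given $\lambda>0$ and a smooth field $u\not\equiv 0$ on a torus, let $\mathfrak m(\lambda,u)$ be the law in $X$ of
$$
u_x(y):=\langle|u|^2\rangle^{-1/2}\,u(x+y/\lambda), \tag{1.4}
$$
where $x$ is uniformly distributed on the torus.

For $\omega\in\mathbb S^2$ let $b_\omega\in\mathbb C^3$ be a unit vector with $i\omega\times b_\omega=b_\omega$. It is unique up to a phase. The *Gaussian Beltrami measure* $\mathfrak g$ is the measure on $X$ under which every $f\in X^*$ is a centered Gaussian variable with variance
$$
\int_{\mathbb S^2}|\hat f(\omega)|^2\,d\sigma(\omega),\qquad \hat f(\omega):=f\big(b_\omega e^{i\omega\cdot y}\big). \tag{1.5}
$$
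Here $\sigma$ is the uniform probability measure and $f$ is extended complex linearly. The existence of $\mathfrak g$ is part of Lemma 5.3. It is an isotropic variant of the ensemble of [EPR].

**Main results.** The following statement is made more precise in Theorems 1.2 and 1.4.

**Theorem 1.1.** *Let $\mathcal S$ be any link. Both on $\mathbb T^3$ and in $\mathbb R^3$, the equations (1.1) have smooth solutions, with $\sup(|\rho-1|+|u|)$ arbitrarily small, which contain $\mathcal S$ and have a horseshoe. In $\mathbb R^3$ they tend to the rest state at infinity.*

An integer $n\ge1$ is *admissible* if $n\not\equiv0,4,7 \pmod 8$. In that case $\sqrt n$ is an eigenvalue of curl on $\mathbb T^3$.

**Theorem 1.2. (The cubic torus)** *For every large admissible $n$ there is $\delta_n>0$ such that, for every $\lambda\in(\sqrt n,\sqrt n+\delta_n)$, there is a compressible Beltrami flow $(\lambda,u_{n,\lambda})$ on $\mathbb T^3$, with $u_{n,\lambda}\to0$ uniformly as $\lambda\to\sqrt n$. Moreover:*

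*(i) as $n\to\infty$, uniformly in $\lambda$, we have $\|u_{n,\lambda}\|_{C^0}\to0$ and $\mathfrak m(\lambda,u_{n,\lambda})\to\mathfrak g$;*

*(ii) for every link $\mathcal S$ there is $c>0$ such that, for $n$ large, each $u_{n,\lambda}$ contains $\mathcal S$ in at least $c\,n^{3/2}$ disjoint balls, and has at least $c\,n^{3/2}$ disjoint horseshoes.*

The linear theory needs eigenvalues of high multiplicity, which a generic flat torus does not have. For the Laplacian, the local approximation property behind [EPT] holds only on rational tori [EGP]. The next result shows that compressibility removes this obstruction on a generic torus.

**Theorem 1.3. (Generic flat tori)** *There is a dense $G_\delta$ subset of $GL_3^+(\mathbb R)$ such that, for every $B$ in it:*

*(i) every solution of $\operatorname{curl}v=\lambda v$ on $\mathbb T_B$, with constant $\lambda\neq0$, has straight stream lines;*

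*(ii) there are compressible Beltrami flows $(\lambda_j,u_j)$ on $\mathbb T_B$ with $\lambda_j\to\infty$, $\|u_j\|_{C^0}\to0$ and $\mathfrak m(\lambda_j,u_j)\to\mathfrak g$. For every link $\mathcal S$ there is $c>0$ such that, for $j$ large, $u_j$ contains $\mathcal S$ in at least $c\lambda_j^3$ disjoint balls and has at least $c\lambda_j^3$ disjoint horseshoes.*

In the whole space there is no bifurcation equation, and every incompressible Beltrami field can be approximated.

**Theorem 1.4. (Decaying flows)** *Let $\mathcal U\subset X$ be an open set that meets $\mathcal B$. There is $C>0$ such that, for every small $\varepsilon>0$, there is a compressible Beltrami flow $(1,u)$ in $\mathbb R^3$ with $u/\varepsilon\in\mathcal U$ and $\|u\|_{W^{1,4}}\le C\varepsilon$. In particular $u\to0$ at infinity.*

The main difficulty lies in Theorems 1.2 and 1.3. The amplitudes of the Fourier modes of a small solution are dictated by the cubic terms of (1.3). Their phases are dictated by resonances of very high order, which we cannot compute. The proof avoids computing them, in three steps.

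1. We select many wave vectors which span a non-degenerate critical torus of the quartic part of the functional.
2. We maximize the exact reduced functional over the phases. This gives a solution near an *unknown* point of that torus.
3. We show that *every* point of the torus has almost Gaussian local statistics, so that the position of the maximum does not matter.

The tools have the following origins. The variational Lyapunov–Schmidt reduction and the persistence of critical manifolds are classical [Mo, We, ACE]; for this reduction at resonances of water waves see [CN] and [BBMM, Section 4]. Choosing Fourier sites that simplify a resonant quartic Hamiltonian is a device of KAM theory [GXY, PP]. Extracting a Gaussian limit from a deterministic eigenfunction by randomizing the base point is due to Bourgain [Bou], see also [BW]. The arithmetic input comes from [D, DS, BM]. The proof of Theorem 1.4 adapts the fixed point argument of [Gu, Ma] for nonlinear Helmholtz equations.

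**Remark 1.5. (Scope of the results)** Our flows have small Mach number, and we give no lower bound for $\delta_n$. We do not know whether Theorem 1.3(ii) holds on every flat torus. The periodic flows have finite mass and energy; we do not claim finite energy in Theorem 1.4.

Section 2 describes the kernel of the linearized operator and the quartic form on it. In Section 3 we choose the wave vectors, and in Section 4 we reduce (1.3) to a finite dimensional variational problem. Theorems 1.2 and 1.3 are proved in Section 5, and Theorems 1.4 and 1.1 in Section 6. Appendix A contains two auxiliary lemmas.

## 2 The linearized operator

In Sections 2–5 we fix an integer matrix $A$ with *odd* determinant $q>0$ and work on $\mathbb T_A$. The case $A={\rm Id}$ suffices for Theorem 1.2. The frequencies of $\mathbb T_A$ form the lattice $A^{-\top}\mathbb Z^3$, and
$$
\mathbb Z^3\subset A^{-\top}\mathbb Z^3\subset q^{-1}\mathbb Z^3. \tag{2.1}
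$$
Limits $n\to\infty$ are taken along admissible integers, with $A$ fixed. We set
$$
\nu:=\sqrt n,\qquad \mathcal L:=\operatorname{curl}-\nu,\qquad \Lambda:=\{k\in A^{-\top}\mathbb Z^3:|k|=\nu\},\qquad \omega_k:=k/\nu .
$$
The dot product on $\mathbb C^3$ is the bilinear one.

The Hermitian matrix $i\omega\times$ has simple eigenvalues $1,0,-1$. One may take $b_\omega=(e+i\,\omega\times e)/\sqrt2$ for any unit vector $e\perp\omega$. Using the same $e$ for two directions gives
$$
|b_\omega\cdot b_{\omega'}|=\tfrac12(1-\omega\cdot\omega'). \tag{2.2}
$$
For $k\in\Lambda$ we write $b_k:=b_{\omega_k}$, with phases chosen so that $b_{-k}=\overline{b_k}$.

**The kernel of $\mathcal L$.** On the Fourier mode $k$, the operator $\mathcal L$ is a Hermitian matrix with eigenvalues $|k|-\nu$, $-\nu$ and $-|k|-\nu$. Hence its kernel on real fields is
$$
V=\Big\{v=\sum_{k\in\Lambda}z_kb_ke^{ik\cdot x}\ :\ z_{-k}=\overline{z_k}\Big\}. \tag{2.3}
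$$
Let $\Pi$ be the $L^2$-orthogonal projector onto $V$. The nonzero eigenvalues of $\mathcal L$ stay away from $0$. Inverting them, we obtain an operator $\mathcal L^{-1}$ which vanishes on $V$, is symmetric in $L^2$, is bounded on every Sobolev space $H^m$, and satisfies
$$
\mathcal L\mathcal L^{-1}={\rm Id}-\Pi. \tag{2.4}
$$

**The quartic form on $V$.** Let $\Lambda_+\subset\Lambda$ contain one vector from each pair $\pm k$. For $v$ as in (2.3) we define
$$
I_k:=2|z_k|^2,\qquad T:=\sum_{k\in\Lambda_+}I_k\,\omega_k\otimes\omega_k,\qquad\text{so that}\quad \langle|v|^2\rangle=\operatorname{tr}T .
$$
A *resonance* is a quadruple $(l_1,l_2,l_3,l_4)\in\Lambda^4$ with zero sum. It is *trivial* if two of its entries are opposite.

**Lemma 2.1.** *For every $v\in V$,*
$$
\langle|v|^4\rangle=\frac32(\operatorname{tr}T)^2+\frac12\operatorname{tr}(T^2)-\sum_{k\in\Lambda_+}I_k^2+Q(v), \tag{2.5}
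$$
*where $Q$ is a linear combination of the monomials $z_{l_1}z_{l_2}z_{l_3}z_{l_4}$ indexed by non-trivial resonances.*

*Proof.* The average $\langle|v|^4\rangle$ is the sum, over all resonances, of
$$
z_{l_1}z_{l_2}z_{l_3}z_{l_4}\,(b_{l_1}\cdot b_{l_2})(b_{l_3}\cdot b_{l_4}).
$$
Those with $l_1+l_2=0$ contribute $(\operatorname{tr}T)^2$. The other trivial resonances have $\{l_3,l_4\}=\{-l_1,-l_2\}$, and those with $l_1=l_2$ contribute nothing by (2.2). Again by (2.2), the remaining trivial ones give
$$
2\sum_{\substack{k,l\in\Lambda\\ l\ne\pm k}}|z_k|^2|z_l|^2\,\frac{(1-\omega_k\cdot\omega_l)^2}4
=\frac12\sum_{\substack{k,l\in\Lambda_+\\ l\neq k}}\big(1+(\omega_k\cdot\omega_l)^2\big)I_kI_l .
$$
The right-hand side equals $\frac12(\operatorname{tr}T)^2+\frac12\operatorname{tr}(T^2)-\sum_{\Lambda_+} I_k^2$. ∎

**Lemma 2.2.** *In a non-trivial resonance, $l_i\ne\pm l_j$ whenever $i\neq j$.*

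*Proof.* Opposite entries are excluded by definition. If, say, $l_1=l_2$, then $|l_3+l_4|=2\nu$. This forces $l_3=l_4=-l_1$, so the resonance is trivial. ∎

**Remark 2.3. (Almost no eigenfield persists)** Let $(\lambda_j,u_j)$ solve (1.3) on $\mathbb T_A$. Suppose that $\lambda_j\to\nu$, that $\varepsilon_j:=\|u_j\|_{C^0}\to0$, and that $u_j/\varepsilon_j\to v$ uniformly. Then $v\in V\setminus\{0\}$. Projecting (1.3) gives
$$
(\lambda_j-\nu)\Pi u_j=\tfrac12\lambda_j\Pi(|u_j|^2u_j)+O(\varepsilon_j^5),
$$
so $\Pi(|v|^2v)$ is a multiple of $v$. Thus $v$ is a critical point of $\langle|v|^4\rangle/\langle|v|^2\rangle^2$. By (2.5) and Lemma 2.2, this quotient equals $1$ when exactly one $I_k$ is nonzero, and exceeds $1$ when exactly two are. Therefore $v$ lies in a proper algebraic subset of $V$.

## 3 The choice of the wave vectors

Let $\mathcal E_n:=\{k\in\mathbb Z^3:|k|^2=n\}\subset\Lambda$ and $N:=\#\mathcal E_n$. We use three known facts, valid as $n\to\infty$ along admissible integers.

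* **(A1)** $N=n^{1/2+o(1)}$. This is classical, see [BM, Section 2.1].
* **(A2)** The uniform probability measure on $\mathcal E_n/\sqrt n$ converges weakly to $\sigma$. This is due to Duke [D, DS] and Golubeva–Fomenko, see [BM, Section 2.2].
* **(A3)** The number of quadruples in $\mathcal E_n^4$ with zero sum and no vanishing proper subsum is at most $N^{7/4+o(1)}$. This is a theorem of Benatar and Maffucci [BM, Theorem 1.6].

Since $q$ is odd, $q^2n\equiv n\pmod 8$ is admissible, and $q\Lambda\subset\mathcal E_{q^2n}$ by (2.1). Applying (A3) to $q^2n$, and (A1) to both $n$ and $q^2n$, we get
$$
\#\{\text{non-trivial resonances in }\Lambda^4\}\le N^{7/4+o(1)}. \tag{3.1}
$$

**Proposition 3.1. (Wave vectors)** *Let $M:=\lfloor\sqrt{\log N}\rfloor$. For $n$ large one can choose $k_1,\dots,k_M\in\mathcal E_n$ so that, with $\omega_j:=k_j/\nu$:*

*(i) $\sum_jm_jk_j\ne0$ for every $m\in\mathbb Z^M$ with $0<\sum_j|m_j|\le M$;*

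*(ii) every non-trivial resonance has at most one entry in $\{\pm k_1,\dots,\pm k_M\}$;*

*(iii) $M^{-1}\sum_j\delta_{\omega_j}$ converges weakly to $\sigma$ as $n\to\infty$.*

*Proof.* Pick the $k_j$ independently and uniformly in $\mathcal E_n$.

Fix $m$ with $m_i\ne0$. Given the other vectors, at most one value of $k_i$ satisfies $\sum_j m_jk_j=0$. Hence (i) fails with probability at most $(2M+1)^M/N$, which tends to $0$.

If (ii) fails then, by Lemma 2.2, some non-trivial resonance has two entries $\pm k_i$ and $\pm k_j$ with $i\ne j$. By (3.1) this has probability at most $CM^2N^{7/4+o(1)}N^{-2}$, which also tends to $0$.

Finally, let $(\varphi_l)_{l\ge1}$ be dense in the unit ball of $C(\mathbb S^2)$ and put
$$
Z:=\sum_{l\ge1}2^{-l}\Big|\frac1M\sum_j\varphi_l(\omega_j)-\int\varphi_l\,d\sigma\Big| .
$$
Each empirical mean has variance at most $1/M$, so (A2) gives $\mathbb EZ\le M^{-1/2}+o(1)\to0$. By Markov's inequality, $Z\le2\,\mathbb EZ$ with probability at least $1/2$. For $n$ large, some outcome satisfies this inequality together with (i) and (ii). These outcomes satisfy (iii). ∎

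We fix such a choice and write $K:=\{k_1,\dots,k_M\}$. By (i) the $2M$ vectors $\pm k_j$ are distinct, so we may assume that $K\subset\Lambda_+$.

## 4 Variational Lyapunov–Schmidt reduction

In this section $n$ is fixed, and constants may depend on it. We treat together the torus $\mathbb T_A$ and the flat tori close to it.

Let $t>0$ and a $3\times3$ matrix $Y$ be small. We look for a solution of (1.3) on $\mathbb T_{JA}$ of the form
$$
J:={\rm Id}+tY,\qquad \lambda=\nu\big(1+\tfrac56t\big),\qquad u(Jx)=\sqrt t\,J^{-\top}U(x), \tag{4.1}
$$
where $U$ is a field on $\mathbb T_A$. The factor $5/6$ is only a convenient normalization. Since the exterior derivative commutes with pull-backs,
$$
\sqrt t\,\operatorname{curl}U(x)=(\det J)\,J^{-1}(\operatorname{curl}u)(Jx).
$$
Hence (1.3) is equivalent to $\operatorname{curl}U=\nu\nabla_UL(U;t,Y)$, where
$$
L(U;t,Y):=\big(1+\tfrac56t\big)(\det J)\,t^{-1}P\big(t|J^{-\top}U|^2\big).
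$$
By (1.2), for $U$ in any fixed ball of $\mathbb R^3$, the function $L$ extends smoothly across $t=0$, where it equals $\frac12|U|^2$. Thus $L=\frac12|U|^2+tG$ with $G$ smooth, and (1.3) becomes
$$
\mathcal LU=\nu t\,\nabla_UG(U;t,Y),\qquad G(U;0,0)=\tfrac5{12}|U|^2-\tfrac18|U|^4 . \tag{4.2}
$$
The deformation of the torus appears only in terms without derivatives.

We write $U=v+w$ with $v\in V$ and $\Pi w=0$. By (2.4), the field $U$ solves (4.2) if
$$
w=\nu t\,\mathcal L^{-1}\nabla_UG(v+w;t,Y), \tag{4.3}
$$
$$
\Pi\,\nabla_UG(v+w;t,Y)=0 . \tag{4.4}
$$
We work in $H^{n+2}(\mathbb T_A;\mathbb R^3)$, which embeds in $C^{n,1/2}$. Let $\mathcal N:=\{v\in V:\langle|v|^2\rangle<2\}$.

**Lemma 4.1. (The range equation)** *For $|t|$ and $|Y|$ small and $v\in\mathcal N$, equation (4.3) has a solution $w(v,t,Y)\in H^{n+2}$. It depends smoothly on $(v,t,Y)$ and satisfies $\|w\|_{H^{n+2}}\le C|t|$.*

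*Proof.* The set $\mathcal N$ is bounded in $H^{n+2}$, because $V$ is finite dimensional. Composition with $\nabla_UG$ is a smooth map on $H^{n+2}$, and it is bounded and Lipschitz on any given ball, uniformly for small $(t,Y)$. The operator $\mathcal L^{-1}$ is bounded on this space. For $|t|$ small, the right-hand side of (4.3) is therefore a uniform contraction of the unit ball, of size $O(|t|)$. Its fixed point is smooth in the parameters by the implicit function theorem. ∎

**Lemma 4.2. (The reduced functional)** *With $w=w(v,t,Y)$ and $g:=\nabla_UG(v+w;t,Y)$, define the smooth function*
$$
\Phi(v,t,Y):=\langle G(v+w;t,Y)\rangle-\tfrac12\langle g\cdot w\rangle .
$$
*If $v\in\mathcal N$ is a critical point of $\Phi(\cdot,t,Y)$, then $v+w$ solves (4.2). Moreover*
$$
\Phi_0(v):=\Phi(v,0,0)=\tfrac5{12}\langle|v|^2\rangle-\tfrac18\langle|v|^4\rangle . \tag{4.5}
$$

*Proof.* Denote by $\hat w$ and $\hat g$ the derivatives of $w$ and $g$ in a direction $\hat v\in V$. By (4.3) we have $w=\nu t\mathcal L^{-1}g$ and $\hat w=\nu t\mathcal L^{-1}\hat g$. The symmetry of $\mathcal L^{-1}$ gives $\langle\hat g\cdot w\rangle=\langle g\cdot\hat w\rangle$. Hence
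$$
d_v\Phi[\hat v]=\langle g\cdot(\hat v+\hat w)\rangle-\tfrac12\langle\hat g\cdot w\rangle-\tfrac12\langle g\cdot\hat w\rangle=\langle g\cdot\hat v\rangle ,
$$
so critical points satisfy (4.4). Formula (4.5) follows from (4.2), since $w=0$ at $t=0$. ∎

## 5 Periodic flows

### 5.1 A non-degenerate critical torus

Given $a_1,\dots,a_M>0$, we introduce coordinates $\theta\in(\mathbb R/2\pi\mathbb Z)^M$ and $\xi=(\eta,\zeta)$ on an open subset of $V$ by
$$
z_{k_j}=\sqrt{(a_j+\eta_j)/2}\;e^{i\theta_j},\qquad \zeta=(z_k)_{k\in\Lambda_+\setminus K}.
$$
The set $\{\xi=0\}$ is the $M$-dimensional torus
$$
\Theta_n:=\Big\{\sum_{j=1}^M\sqrt{2a_j}\,\operatorname{Re}\big(e^{i\theta_j}b_{k_j}e^{ik_j\cdot x}\big)\Big\}\subset V. \tag{5.1}
$$

**Lemma 5.1.** *For $n$ large there are $a_j>0$ with*
$$
\max_j|Ma_j-1|\to0\qquad\text{as }n\to\infty, \tag{5.2}
$$
*such that, for every $\theta$, we have $\partial_\xi\Phi_0(\theta,0)=0$ and $\partial_\xi^2\Phi_0(\theta,0)$ is invertible.*

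*Proof.* By (4.5) and (2.5), $\Phi_0=F(I)-Q/8$, where $F$ is a quadratic polynomial in $(I_k)_{k\in\Lambda_+}$ with
$$
8\,\partial_{I_k}F=\tfrac{10}3-3\operatorname{tr}T-\omega_k\cdot T\omega_k+2I_k . \tag{5.3}
$$

*Step 1: the amplitudes.* On symmetric $3\times3$ matrices we define the linear maps
$$
\mathcal T_nD:=\frac1M\sum_{j}(\omega_j\cdot D\omega_j)\,\omega_j\otimes\omega_j,\qquad
\mathcal M_nD:=\mathcal T_nD+3(\operatorname{tr}\mathcal T_nD)\,{\rm Id}-\frac2MD .
$$
By Proposition 3.1(iii), $\mathcal T_nD$ converges to
$$
\int(\omega\cdot D\omega)\,\omega\otimes\omega\,d\sigma=\tfrac1{15}\big(2D+(\operatorname{tr}D)\,{\rm Id}\big).
$$
Hence $\mathcal M_n$ converges to the map $D\mapsto\frac2{15}D+\frac{16}{15}(\operatorname{tr}D)\,{\rm Id}$. This map is invertible and sends ${\rm Id}$ to $\frac{10}3{\rm Id}$. Thus $\mathcal M_n$ is invertible for $n$ large, and
$$
D_n:=\mathcal M_n^{-1}\big(\tfrac{10}3{\rm Id}\big)\to{\rm Id}.
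$$
We set $a_j:=M^{-1}\omega_j\cdot D_n\omega_j$, which satisfies (5.2).

On $\Theta_n$ we have $T=\mathcal T_nD_n$, so (5.3) reads
$$
8\,\partial_{I_k}F=2I_k-\frac2M\,\omega_k\cdot D_n\omega_k\qquad\text{for all }k\in\Lambda_+ . \tag{5.4}
$$
This vanishes for $k\in K$. For $k\notin K$ we have $I_k=0$, so it is strictly negative when $n$ is large.

*Step 2: the expansion.* By Proposition 3.1(ii), each monomial of $Q$ has at least three factors among the components of $\zeta$ and $\bar\zeta$. So $Q=O(|\zeta|^3)$. Using (5.3) and (5.4) we obtain
$$
\Phi_0(\theta,\xi)={\rm const}+\frac1{16}\sum_{i,j}H_{ij}\eta_i\eta_j-\frac1{2M}\sum_{k\in\Lambda_+\setminus K}(\omega_k\cdot D_n\omega_k)|z_k|^2+O(|\xi|^3),
$$
where $H_{ij}:=2\delta_{ij}-3-(\omega_i\cdot\omega_j)^2$. The quadratic form in $\zeta$ is negative definite.

*Step 3: $H$ is invertible.* Suppose that $H\eta=0$, and put
$$
T':=\sum_j\eta_j\,\omega_j\otimes\omega_j,\qquad D':=\frac M2\big(T'+3(\operatorname{tr}T')\,{\rm Id}\big).
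$$
The equation $H\eta=0$ says that $\eta_i=M^{-1}\omega_i\cdot D'\omega_i$ for all $i$. Therefore $T'=\mathcal T_nD'$, and the definition of $D'$ becomes $\mathcal M_nD'=0$. Hence $D'=0$ and $\eta=0$. ∎

**Proposition 5.2. (Bifurcation from $\Theta_n$)** *For $n$ large there are $t_n,C_n>0$ with the following property. For every $0<t<t_n$ and $|Y|<t_n$, equation (4.2) has a solution $U$ such that*
$$
\|U-v\|_{C^n}\le C_n(t+|Y|)\qquad\text{for some }v\in\Theta_n, \tag{5.5}
$$
*and (4.1) defines a compressible Beltrami flow $(\lambda,u)$ on $\mathbb T_{JA}$.*

*Proof.* By (5.2), $\Theta_n\subset\mathcal N$. We apply the implicit function theorem to $\partial_\xi\Phi=0$, using Lemma 5.1 and the compactness of $\Theta_n$. For small $(t,Y)$ it gives a smooth function $\xi(\theta,t,Y)$, defined for all $\theta$, with
$$
\partial_\xi\Phi\big(\theta,\xi(\theta,t,Y),t,Y\big)=0,\qquad \xi(\theta,0,0)=0 .
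$$
The function $\theta\mapsto\Phi(\theta,\xi(\theta,t,Y),t,Y)$ attains its maximum at some point $\theta_*$. Since $\partial_\xi\Phi=0$ there, the chain rule gives also $\partial_\theta\Phi=0$. We have found a critical point of $\Phi(\cdot,t,Y)$, and Lemma 4.2 gives a solution $U$.

Estimate (5.5) holds with $v$ the point $(\theta_*,0)$, by Lemma 4.1 and because $\xi=O(t+|Y|)$. For $t_n$ small we have $u\not\equiv0$ and $|u|^2<s_*$. Finally, $u$ is smooth by Lemma A.1. ∎

### 5.2 Local statistics

We have no information on $\theta_*$. The next lemma shows that none is needed.

**Lemma 5.3. (Gaussian limit)** *There is a unique probability measure $\mathfrak g$ on $X$ satisfying (1.5), and*
$$
\gamma_n:=\sup_{v\in\Theta_n}d\big(\mathfrak m(\nu,v),\mathfrak g\big)\to0\qquad\text{as }n\to\infty.
$$

*Proof.* Choose any $v\in\Theta_n$ for each $n$. Put $\alpha_j:=a_j/\sum_ia_i$ and $\chi_j(x):=e^{i\theta_j+ik_j\cdot x}$. By (1.4) and (5.1),
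$$
v_x(y)=\sum_j\sqrt{2\alpha_j}\,\operatorname{Re}\big(\chi_j(x)\,b_{k_j}e^{i\omega_j\cdot y}\big).
$$

*Tightness.* By Parseval's identity, the mean over $x$ of $|\partial_y^\beta v_x(y)|^2$ is at most $1$, for all $\beta$ and $y$. Sets of the form $\{w:\|w\|_{H^m(\mathbb B_m)}\le c_m\text{ for all }m\}$ are compact in $X$. Chebyshev's inequality then shows that the laws $\mathfrak m(\nu,v)$ form a tight sequence.

*Identification of the limit.* For $f\in X^*$ we have
$$
f(v_x)=\sum_j\sqrt{2\alpha_j}\,\operatorname{Re}\big(\chi_j(x)\hat f(\omega_j)\big). \tag{5.6}
$$
A monomial of degree at most $M$ in the $\chi_j$ and $\bar\chi_j$ equals $\prod_j\chi_j^{m_j}$ with $\sum|m_j|\le M$. By Proposition 3.1(i), its mean is $1$ if $m=0$ and is $0$ otherwise. So the moments of (5.6) of order at most $M$ do not change if the $\chi_j$ are replaced by independent variables, uniform on the unit circle.

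After this replacement, (5.6) is a sum of $M$ independent centered variables, each of size $O(M^{-1/2})$ by (5.2). Its cumulant of any fixed order $r\ge3$ is $O(M^{1-r/2})$. Its variance is $\sum_j\alpha_j|\hat f(\omega_j)|^2$. Since $|\hat f|$ is continuous on $\mathbb S^2$, this variance converges to (1.5) by (5.2) and Proposition 3.1(iii). As $M\to\infty$, all the moments of $f(v_x)$ converge to those of the centered Gaussian with variance (1.5). Hence $f(v_x)$ converges in law to that Gaussian.

A probability measure on the separable Fréchet space $X$ is determined by the laws of the continuous linear functionals. Therefore the tight sequence $\mathfrak m(\nu,v)$ has a single limit point $\mathfrak g$, characterized by (1.5). Since the fields $v\in\Theta_n$ were arbitrary, $\gamma_n\to0$. ∎

**Proposition 5.4.** *After decreasing $t_n$, the flows of Proposition 5.2 satisfy*
$$
\|u\|_{C^0}\le1/n,\qquad d\big(\mathfrak m(\lambda,u),\mathfrak g\big)\le\gamma_n+2^{1-n}. \tag{5.7}
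$$

*Proof.* Keep $n$ fixed. The first bound holds because $u=O(\sqrt t)$.

If $x$ is uniform on $\mathbb T_A$, then $Jx$ is uniform on $\mathbb T_{JA}$. By (4.1),
$$
u_{Jx}(y)=\langle|J^{-\top}U|^2\rangle^{-1/2}J^{-\top}U\big(x+J^{-1}y/\lambda\big).
$$
Let $v$ be as in (5.5). The set $\Theta_n$ is bounded in $C^{n+1}$. Hence, as $(t,Y)\to0$, we have $\|u_{Jx}-v_x\|_{C^n(\overline{\mathbb B}_n)}\to0$ uniformly in $x$. For $t_n$ small this gives $d_X(u_{Jx},v_x)< 2^{1-n}$ for all $x$. Thus $d(\mathfrak m(\lambda,u),\mathfrak m(\nu,v))\le2^{1-n}$, and Lemma 5.3 concludes the proof. ∎

**Lemma 5.5.** *Every open set $\mathcal U\subset X$ that meets $\mathcal B$ satisfies $\mathfrak g(\mathcal U)>0$.*

*Proof.* The support of a centered Gaussian measure on a separable Fréchet space is a closed linear subspace [Bog, Theorem 3.6.1]. Let $f\in X^*$ vanish on the support of $\mathfrak g$. Its variance (1.5) is zero, so $\hat f\equiv0$. Hence $f$ vanishes on the fields (A.1) and, by Lemma A.2, on $\mathcal B$. By the Hahn–Banach theorem, $\mathcal B$ is contained in the support of $\mathfrak g$. ∎

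### 5.3 Flows on the cubic torus

We use two results on incompressible Beltrami fields.

* **(K)** ([EP2], in the form given in [EPT, Theorem 2.2].) For every link $\mathcal S$ there are $v_{\mathcal S}\in\mathcal B$, an integer $m$ and $r,\delta>0$ with the following property. Let $w$ be smooth and divergence free, with $\|w-v_{\mathcal S}\|_{C^m(\overline{\mathbb B}_r)}<\delta$. Then an orientation preserving diffeomorphism of $\mathbb R^3$ maps $\mathcal S$ onto a union of periodic orbits and invariant tubes of $w$ in $\mathbb B_r$.
* **(H)** ([EPR, Section 5].) There are $v_h\in\mathcal B$ and $r',\delta'>0$ such that every smooth field $w$ with $\|w-v_h\|_{C^1(\overline{\mathbb B}_{r'})}<\delta'$ has a horseshoe in $\mathbb B_{r'}$.

Accordingly we define the open sets
$$
\mathcal U_{\mathcal S}:=\{w\in X:\|\operatorname{curl}w-v_{\mathcal S}\|_{C^m(\overline{\mathbb B}_r)}<\delta\},\qquad
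\mathcal U_h:=\{w\in X:\|w-v_h\|_{C^1(\overline{\mathbb B}_{r'})}<\delta'\}.
$$
Both meet $\mathcal B$. A compressible velocity field need not be divergence free, but its curl always is. So (K) shows that every $w\in\mathcal U_{\mathcal S}$ contains $\mathcal S$ in $\mathbb B_r$.

**Lemma 5.6.** *Fix a flat torus and a link $\mathcal S$. There is $c>0$ such that, if $\lambda$ is large enough and $d(\mathfrak m(\lambda,u),\mathfrak g)$ is small enough, then $u$ contains $\mathcal S$ in at least $c\lambda^3$ disjoint balls and has at least $c\lambda^3$ disjoint horseshoes.*

*Proof.* By Lemma 5.5, $c_0:=\frac12\mathfrak g(\mathcal U_{\mathcal S})>0$. The measure of an open set is lower semicontinuous under weak convergence. So, if $d(\mathfrak m(\lambda,u),\mathfrak g)$ is small, the set $E:=\{x:u_x\in\mathcal U_{\mathcal S}\}$ fills a fraction at least $c_0$ of the torus.

Take a maximal family of points of $E$ with mutual distances at least $2r/\lambda$. The balls of radius $2r/\lambda$ around them cover $E$, so there are at least $c\lambda^3$ such points. The balls of radius $r/\lambda$ around them are disjoint, and they are embedded for $\lambda$ large. By (1.4), $u$ contains $\mathcal S$ in each of them. The same argument applies to $\mathcal U_h$. ∎

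*Proof of Theorem 1.2.* Take $A={\rm Id}$, $Y=0$ and $\delta_n:=\frac56\sqrt n\,t_n$. By (4.1), each $\lambda\in(\sqrt n,\sqrt n+\delta_n)$ corresponds to some $t\in(0,t_n)$. Let $u_{n,\lambda}$ be the flow given by Proposition 5.2. It is $O(\sqrt t)$ as $\lambda\to\sqrt n$. Item (i) follows from (5.7), and item (ii) from Lemma 5.6. ∎

### 5.4 Flows on generic tori

*Proof of Theorem 1.3.* For $j\ge1$, let $\mathcal O_j$ be the interior of the set of those $B\in GL_3^+(\mathbb R)$ for which $\mathbb T_B$ carries a compressible Beltrami flow with
$$
\lambda>j,\qquad\|u\|_{C^0}<1/j,\qquad d(\mathfrak m(\lambda,u),\mathfrak g)<1/j . \tag{5.8}
$$

**Claim:** *$\mathcal O_j$ contains $\kappa A$ for every $\kappa>0$ and every integer matrix $A$ with odd positive determinant.*

Choose an admissible $n>j$ so large that Proposition 5.2 applies, $\sqrt n>\kappa j$ and $\gamma_n+2^{1-n}<1/j$. Fix $t:=t_n/2$. For each $|Y|<t_n$ we have a flow $(\lambda,u)$ on $\mathbb T_{JA}$ satisfying (5.7). Its dilation $(\lambda/\kappa,u(\cdot/\kappa))$ is a flow on $\mathbb T_{\kappa JA}$ with the same law $\mathfrak m$, so it satisfies (5.8). The matrices $\kappa({\rm Id}+tY)A$ with $|Y|<t_n$ form a neighborhood of $\kappa A$. This proves the claim.

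The matrices $\kappa A$ are dense in $GL_3^+(\mathbb R)$. Indeed, given $B$, let $A_l:={\rm Id}+2\lfloor lB/2\rfloor$, with integer parts taken entrywise. Then $\det A_l$ is odd and $A_l/l\to B$, so $\det A_l>0$ for $l$ large. Thus each $\mathcal O_j$ is open and dense. By (5.8) and Lemma 5.6, item (ii) holds for every $B\in\bigcap_j\mathcal O_j$.

Now let $m,m'\in\mathbb Z^3$ with $m'\ne\pm m$. Since $m\otimes m\ne m'\otimes m'$, the analytic function $B\mapsto|B^{-\top}m|^2-|B^{-\top}m'|^2$ does not vanish identically on the connected set $GL_3^+(\mathbb R)$. It is therefore nonzero on an open dense set. If $B$ lies in all these sets, an eigenfield of curl on $\mathbb T_B$ with nonzero eigenvalue involves a single pair of frequencies $\pm k$. It is tangent to the planes $k\cdot x={\rm const}$ and constant on each of them, which gives (i). Baire's theorem completes the proof. ∎

## 6 Decaying flows

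Let $\mathcal R$ be convolution with $\cos|y|/(4\pi|y|)$, so that $(-\Delta-1)\mathcal Rf=f$. By the resolvent estimate of Kenig, Ruiz and Sogge [KRS], see also [Gu], $\mathcal R$ is bounded from $L^{4/3}(\mathbb R^3)$ to $L^4(\mathbb R^3)$.

**Lemma 6.1.** *For every integer $m\ge0$, the operator*
$$
\mathcal G:=-{\rm Id}+(\operatorname{curl}+\operatorname{curl}^2)\mathcal R
$$
*is bounded from $W^{m,4/3}\cap W^{m,4}$ to $W^{m,4}$, and $(\operatorname{curl}-1)\mathcal G={\rm Id}$.*

*Proof.* Since $\mathcal R$ commutes with derivatives, $\mathcal Rf\in W^{m,4}$. Then also $\Delta\mathcal Rf=-f-\mathcal Rf\in W^{m,4}$. The Calderón–Zygmund inequality gives $\mathcal Rf\in W^{m+2,4}$, with the required bound. Using $\operatorname{curl}^3=-\Delta\operatorname{curl}$, we get
$$
(\operatorname{curl}-1)\mathcal Gf=f-\operatorname{curl}f+\operatorname{curl}(-\Delta-1)\mathcal Rf=f. \qquad ∎
$$

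*Proof of Theorem 1.4.* By Lemma A.2, $\mathcal U$ contains a field $v\in\mathcal B$ which belongs to $W^{m,4}$ for every $m$. Since $W^{m,4}$ embeds in $C^{m-1,1/4}$, we can fix $m\ge2$ so large that every smooth field close enough to $v$ in $W^{m,4}$ lies in $\mathcal U$.

Write $R(s)=1+sR_1(s)$ and $u=\varepsilon U$. By Lemma 6.1, $u$ solves (1.3) with $\lambda=1$ if
$$
U=v+\varepsilon^2\,\mathcal G\big(|U|^2R_1(\varepsilon^2|U|^2)U\big). \tag{6.1}
$$
The space $W^{m,4}$ is an algebra contained in $L^\infty$. On any given ball of it, the map $U\mapsto R_1(\varepsilon^2|U|^2)U$ is bounded and Lipschitz, uniformly for small $\varepsilon$. By the Leibniz rule and Hölder's inequality, the product of three factors is bounded from $(W^{m,4})^3$ to $W^{m,4/3}\cap W^{m,4}$.

Hence, for $\varepsilon$ small, the right-hand side of (6.1) is a contraction of the unit ball of $W^{m,4}$ centered at $v$. Its fixed point satisfies $\|U-v\|_{W^{m,4}}\le C\varepsilon^2$ and is smooth by Lemma A.1. So $U\in\mathcal U$ for $\varepsilon$ small. ∎

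*Proof of Theorem 1.1.* The periodic case follows from Theorem 1.2.

For $\mathbb R^3$, let $\mathcal U$ be the open set of fields having a translate in $\mathcal U_{\mathcal S}$ and a translate in $\mathcal U_h$. Take $v\in\Theta_n$ with $n$ large. By Lemmas 5.3 and 5.5, $\mathfrak m(\nu,v)$ gives positive mass to both $\mathcal U_{\mathcal S}$ and $\mathcal U_h$. Hence $v_0\in\mathcal U\cap\mathcal B$, in the notation (1.4). Theorem 1.4, applied to $\mathcal U$, gives the required flows. ∎

## A Appendix

### A.1 Regularity of subsonic flows

**Lemma A.1.** *A solution $u\in C^{1,\alpha}_{\rm loc}$ of (1.3), with $0<\alpha<1$ and $|u|^2<s_*$, is smooth.*

*Proof.* By (1.3), $\operatorname{div}(R(|u|^2)u)=0$, and $\partial_lu_j-\partial_ju_l=F_{lj}(u)$ for some smooth functions $F_{lj}$. We differentiate the first identity with respect to $x_l$ and insert the second. In the sense of distributions, with summation over $i$ and $j$, this gives
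$$
\partial_i\big(a_{ij}(u)\partial_ju_l\big)=-\partial_i\big(a_{ij}(u)F_{lj}(u)\big),\qquad a_{ij}(u):=R(|u|^2)\delta_{ij}+2R'(|u|^2)u_iu_j .
$$
The matrix $(a_{ij})$ is positive definite by the choice of $s_*$. So each $u_l$ solves a scalar elliptic equation in divergence form. If $u\in C^{m,\alpha}_{\rm loc}$, Schauder theory gives $u\in C^{m+1,\alpha}_{\rm loc}$, and we iterate. ∎

### A.2 Approximation of Beltrami fields

The following fact is well known, compare [EPT, EPR]. We include its short proof.

**Lemma A.2.** *Every $v\in\mathcal B$ is a limit in $X$ of fields in $\mathcal B$ of the form*
$$
\int_{\mathbb S^2}g(\omega)e^{i\omega\cdot y}\,d\sigma(\omega),\qquad g\in C^\infty(\mathbb S^2;\mathbb C^3),\quad g(\omega)\in\mathbb Cb_\omega . \tag{A.1}
$$
*These fields belong to $W^{m,4}(\mathbb R^3)$ for every $m$.*

*Proof.* The components of $v$ solve $\Delta v+v=0$. So the expansion of $v$ in spherical harmonics is a series of terms $c_{lm}\,j_l(|y|)Y_{lm}(y/|y|)$, where $j_l$ is the spherical Bessel function. The partial sums $v_L$ converge to $v$ in $L^2$ of every ball, hence in $X$ by interior elliptic estimates. By the Funk–Hecke formula, $v_L=\int g_L(\omega)e^{i\omega\cdot y}d\sigma$ with $g_L$ polynomial.

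The operator $\mathcal P:=\frac12(\operatorname{curl}^2+\operatorname{curl})$ is continuous on $X$ and fixes $v$. Its symbol at $\omega\in\mathbb S^2$ is the orthogonal projector onto $\mathbb Cb_\omega$. Thus $\mathcal Pv_L$ has the form (A.1), lies in $\mathcal B$, and converges to $v$. By stationary phase, a field (A.1) and all its derivatives are $O(1/|y|)$, so they belong to $L^4$. ∎
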